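\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Om{\Omega}
\def\la{\lambda}
\def\La{\Lambda}
\def\ka{\kappa}
\def\eps{\varepsilon}
\def\vf{\varphi}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\Ac{\mathfrak A}
\def\be{\mathbf e}
\def\dv{\operatorname{div}}

\begin{document}
\title{Finite-dimensional long-time dynamics of the full von Karman shell without rotational inertia}
\author{Claude}
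\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the full von Karman system for a shallow shell with in-plane accelerations, no rotational inertia, and no thermal or viscoelastic smoothing. The only dissipation is friction, whose coefficients may depend on the displacement and may be arbitrarily small. We prove that finite energy solutions are attracted by a compact global attractor which has finite fractal dimension in the energy space and consists of strong solutions. The loads may have any size and may include a nonconservative aerodynamic term. We also obtain an exponential attractor and finitely many determining modes. Under conservative loads every solution converges to a single equilibrium. The proofs rest on a quasi-stability estimate in a norm weaker than the energy norm. The compactness needed for this estimate comes from an $L_4$ bound for spectral clusters of the plate operator.
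\end{abstract}

\section{Introduction}

Let $U=(u;w)$ be the displacement of a shallow shell over a domain $\Om\subset\R^2$, where $u$ is the in-plane vector and $w$ is the deflection. We are interested in the long-time behavior of the full von Karman (Marguerre--Vlasov) system
\begin{equation}\label{sys}
\begin{aligned}
&u_{tt}+k_1(x,w)u_t=\dv N(U)+g,\\
&w_{tt}+k_2(x,w)w_t+\Delta^2w+K:N(U)+\beta\cdot\nabla w=\dv\big(N(U)\nabla w\big)+p .
\end{aligned}
\end{equation}
The stress and the strain are
\[
N(U)=\cC\be(U),\qquad \be(U)=\be_0(u)+Kw+\tfrac12\nabla w\otimes\nabla w,\qquad
\be_0(u)=\tfrac12(\nabla u+\nabla u^T).
\]
On $\Gamma=\partial\Om$, with outer normal $\mathbf n$, we impose either the clamped or the hinged conditions:
\begin{equation}\label{bc}
u=0,\quad w=\partial_{\mathbf n}w=0\qquad\mbox{or}\qquad u=0,\quad w=\Delta w=0 .
\end{equation}
The following hypotheses hold throughout.

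\begin{assumption}\label{A1}\
\begin{enumerate}
\item[{\bf(A)}] $\Om$ is a bounded $C^\infty$ domain. The tensor $\cC$ is a constant symmetric positive definite operator on symmetric $2\times2$ matrices. The curvature $K$ is a smooth symmetric matrix field on $\overline\Om$.
\item[{\bf(D)}] $k_1,k_2\in C^2(\overline\Om\times\R)$, and $0<k_0\le k_i\le k_*$ for some constants $k_0,k_*$.
\item[{\bf(F)}] $g\in L_2(\Om)^2$, $p\in L_2(\Om)$ and $\beta\in\R^2$.
\end{enumerate}
\end{assumption}

\begin{remark}
No relation between the size of the damping and the size of the loads is required. The damping is not monotone in general, and for $\beta\ne0$ the energy need not decrease. The in-plane friction cannot be dropped. Indeed, if $k_1=0$, $K=0$ and $p=0$, then every solution of the undamped Lam\'e system gives a solution of (\ref{sys}) with $w=0$. Our method does not cover free edges or damping which is nonlinear in the velocity.
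\end{remark}

Attractors for the scalar von Karman equation, in which in-plane accelerations are neglected, are well understood \cite{CL08,CL10}. There the elastic force is locally Lipschitz on the energy space. In (\ref{sys}) the force $\dv(N\nabla w)$ misses $L_2(\Om)$ by slightly more than one derivative, and much less is known. Weak solutions go back to Vorovich \cite{Vo}. With the regularizing rotational inertia term $-\Delta w_{tt}$, well-posedness was established in \cite{Se,La,KL}. The survey \cite{CDLW} lists the case without this term as open.

The closest results on long-time dynamics all use an additional mechanism. Chueshov and Ryzhkova \cite{CR} obtained a compact attractor for a shell with rotational inertia and rotational damping, coupled to a viscous fluid, under loads of a special structure. Their proof uses Ball's energy method, which gives no bound on the dimension. Ryzhkova \cite{Ry} studied the fluid-coupled model without rotational inertia in the class of strong solutions. Lasiecka, Ma and Monteiro \cite{LMM} constructed smooth finite-dimensional attractors without rotational inertia for thermoelastic shells. We know of no attractor result for finite energy solutions of the purely mechanical system (\ref{sys}).

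Our main result, Theorem~\ref{th:attr}, shows that friction alone produces a smooth finite-dimensional global attractor. Theorem~\ref{th:rate} adds convergence to a single equilibrium when $\beta=0$. We take the strategy from Chueshov and Kolbasin \cite{CK}, who build on the quasi-stability theory of \cite{CL08,CL10}. One proves a single inequality for the difference of two trajectories. In it the state-dependent damping is coercive up to compact terms, and the force contributes only compact terms. In \cite{CK} the derivatives lost by the force are recovered from a strong damping. Friction recovers no derivatives, so we proceed in three steps.
\begin{itemize}
\item[(i)] We measure differences in a weaker norm, which divides the loss between the two equations.
\item[(ii)] We show that the coupling becomes compact after integration in time, because bending waves are much faster than in-plane waves and cannot stay concentrated.
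\item[(iii)] We return to the energy norm by estimating the flux of energy to high frequencies.
\end{itemize}

Several ingredients have earlier sources. Weaker norms for differences were used for shells by Sedenko \cite{Se}. The pair $(\nabla w,\nabla u)$ behaves like a solution of the Zakharov system, and our norm is close to the space $L_2\times H^{-1/2}$ of that theory; see \cite{BHHT} for the plane and \cite{Ki} for related results on the torus. We also use frequency-dependent time intervals as in \cite{BGT}, a normal form in the sense of \cite{Sh}, and the cluster estimates of \cite{So,SS}. The latter do not apply directly to the clamped plate, for which we prove a substitute (Lemma~\ref{le:cluster}).

Section~\ref{s:prel} sets up the dynamical system. Section~\ref{s:main} states the results and Section~\ref{s:proofs} proves them. Two applications are given in Section~\ref{s:appl}. The constants $C$, $c$ and the small exponents $\eps>0$ may change from one occurrence to the next.

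\section{Preliminaries}\label{s:prel}

\subsection{Abstract form of the problem}

We write $\|\cdot\|_q$ for the $L_q(\Om)$ norm and $\|\cdot\|=\|\cdot\|_2$. The $L_2$ product and the dualities extending it are denoted by $(\cdot,\cdot)$. Let $Lu=-\dv\cC\be_0(u)$ and $Aw=\Delta^2w$, with the conditions (\ref{bc}). Both operators are positive and self-adjoint, with compact resolvents. Put
\[
V_r=\cD(L^{r/2}),\qquad W_r=\cD(A^{r/4}),\qquad r\in\R,
\]
and denote both norms by $|\cdot|_r$. These spaces embed in $H^r(\Om)$ for $r\ge0$ and coincide with it for $0\le r<1/2$. By interpolation and duality, multiplication by a function from $H^2(\Om)$ is bounded in $V_r$ for $|r|\le1$ and in $W_r$ for $|r|\le2$. Set
\[
H=L_2(\Om)^3,\qquad \cA={\rm diag}(L,A),\qquad \cV=V_1\times W_2,\qquad \cH=\cV\times H .
\]
Let $\cP_\La$ be the spectral projector of $\cA$ on $[0,\La]$ and let $\cQ_\La=I-\cP_\La$. On pairs they act componentwise.

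We fix the numbers
\[
s=\tfrac1{300},\qquad \alpha=\tfrac{1-s}2,\qquad a=\tfrac{49}{100},
\]
and introduce the weaker spaces
\[
\cV_-=V_{1/2}\times W_{1+s},\qquad \cH_-=\cV_-\times(V_{-1/2}\times W_{-1+s}).
\]
With $M={\rm diag}(L^{-1/2},A^{-\alpha})$, the norm of $\cH_-$ is given by
$|(Z_0;Z_1)|_-^2=(\cA Z_0,MZ_0)+(Z_1,MZ_1)$.

The potential energy is
\[
\Pi(U)=\tfrac12\|\Delta w\|^2+\tfrac12(N(U),\be(U))-(g,u)-(p,w)=:\tfrac12|U|^2_\cV+\Pi_1(U).
\]
With $F=\Pi_1'$, $F_0U=(0;\beta\cdot\nabla w)$ and $D(U)={\rm diag}(k_1(x,w),k_2(x,w))$, our problem reads
\begin{equation}\label{abs}
U_{tt}+D(U)U_t+\cA U+F(U)+F_0U=0 .
\end{equation}

Let $\odot$ be the symmetrized tensor product. For $\phi$ vanishing on $\Gamma$ put
\begin{equation}\label{b}
b(\phi,v,w)=(\cC\be_0(\phi),\nabla v\odot\nabla w)=-\big(\phi,\dv\cC(\nabla v\odot\nabla w)\big).
\end{equation}
Given $U^1,U^2$, we write $Z=(z;\zeta)=U^1-U^2$ and use a bar for arithmetic means. For instance, $\bar N=\frac12(N(U^1)+N(U^2))$. A direct calculation gives, for $\Phi=(\phi;\vf)$,
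\begin{equation}\label{diff}
(F(U^1)-F(U^2),\Phi)=\cF(Z,\Phi):=b(\phi,\bar w,\zeta)+b(z,\bar w,\vf)+B(\zeta,\vf)+l(Z,\Phi),
\end{equation}
where
\begin{align*}
B(\zeta,\vf)&=(\bar N\nabla\zeta,\nabla\vf)+\big(\cC(\nabla\bar w\odot\nabla\zeta),\nabla\bar w\odot\nabla\vf\big)=:(\mathbf B\nabla\zeta,\nabla\vf),\\
l(Z,\Phi)&=(\cC K\zeta,\be_0(\phi)+\nabla\bar w\odot\nabla\vf)+(\cC K\vf,\be_0(z)+\nabla\bar w\odot\nabla\zeta)+(\cC K\zeta,K\vf).
\end{align*}
The forms $B$ and $\cF$ are symmetric.

\begin{lemma}\label{le:F}
The functional $\Pi_1$ is a polynomial on $\cV$. Each of its multilinear terms remains bounded when one argument is taken in $V_\delta\times W_{1+\delta}$, $\delta>0$. If $|U^i|_\cV\le R$ and $m=|z|_{1/3}+|\zeta|_1$, then
\begin{gather}
|b(\phi,\bar w,\zeta)|+|b(z,\bar w,\vf)|+|B(\zeta,\vf)|\le C_R\,m\,\big(|\phi|_{4/3}+|\vf|_2+\|\nabla\vf\|_\infty\big),\label{F1}\\
|l(Z,\Phi)|\le C_R\,m\,\big(\|\phi\|+|\vf|_{2/3}\big),\label{F2}\\
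|F(U^1)-F(U^2)|_{\cV_-'}+|\Pi_1(U^1)-\Pi_1(U^2)|\le C_R\|Z\|^{\eps}.\label{F3}
\end{gather}
\end{lemma}
\begin{proof}
The first assertion follows from the two forms of (\ref{b}), because $H^1\subset L_q$ for all $q<\infty$ and $H^\delta\subset L_q$ for some $q>2$.

For (\ref{F1}) we use $H^{1/3}\subset L_3$ and $\|\mathbf B\|\le C_R$. The three terms are at most
$C\|\nabla\phi\|_3\|\nabla\bar w\|_6\|\nabla\zeta\|$, $C\|z\|_3|\bar w|_2|\vf|_2$ and $\|\mathbf B\|\|\nabla\zeta\|\|\nabla\vf\|_\infty$.

For (\ref{F2}) we integrate by parts in the first term of $l$ and use $\|\vf\|_4\le C|\vf|_{2/3}$. The form $(\cC K\vf,\be_0(z))$ is bounded on $V_0\times W_1$ and on $V_1\times W_0$, hence on $V_{1/3}\times W_{2/3}$.

Thus $F(U^1)-F(U^2)$ is $O(m)$ in $V_{-2}\times W_{-3}$, while $F$ maps balls of $\cV$ into bounded sets of $V_{-s/2}\times W_{-1-s/2}$. Since $m\le C|Z|_{\cV_-}\le C_R\|Z\|^{1/3}$, interpolation gives (\ref{F3}).
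\end{proof}

\subsection{Generation of a dissipative dynamical system}

A \emph{weak solution} on $[0,T]$ is a function $U$ such that $y=(U;U_t)\in L_\infty(0,T;\cH)$ and (\ref{abs}) holds in the sense of $\cV'$-valued distributions. Then $y$ is weakly continuous in $\cH$ and continuous in $\cH_-$. Its energy is $\cE(y)=\frac12\|U_t\|^2+\Pi(U)$.

The next auxiliary statement lets us speak of a dynamical system. Its proof uses estimate (\ref{lip}), which is established in Section~\ref{s:qs} for arbitrary weak solutions and independently of the present subsection.

\begin{proposition}\label{pr:wp}
For every $y_0\in\cH$ there is a unique weak solution $y(t)=S(t)y_0$ on $\R_+$. Its energy is locally Lipschitz and
\begin{equation}\label{en}
\tfrac d{dt}\cE(y(t))=-(D(U)U_t+F_0U,U_t).
\end{equation}
The map $(t,y_0)\mapsto S(t)y_0$ is continuous from $\R_+\times\cH$ to $\cH$. Orbits of bounded sets are bounded, and there is a bounded positively invariant absorbing set $\cB\subset\cH$.
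\end{proposition}
\begin{proof}
Let $E=1+\frac12\big(\|U_t\|^2+\|\Delta w\|^2+(N,\be)\big)$. Integrating the trace of $\be(U)$ over $\Om$ gives $\|\nabla w\|^2\le C(\|\be\|+\|w\|)$. We combine this with Strauss's inequality $\|u\|\le C\|\be_0(u)\|_1$, valid for $u\in H^1_0(\Om)^2$ \cite{St}, and obtain
\begin{equation}\label{coer}
\|\nabla w\|^2+\|u\|\le CE^{1/2},\qquad \cE=E+O(E^{1/2}).
\end{equation}
By Korn's inequality, a subset of $\cH$ is bounded exactly when $E$ is bounded on it.

For the moment we assume only $|k_i|\le k_*$, a condition which survives time reversal. The Galerkin approximations based on $\cP_\La$ satisfy (\ref{en}), so by (\ref{coer}) they are bounded in $\cH$ on finite intervals. Along a subsequence they converge weakly in $\cH$ for each $t$, and the displacements converge in $C([0,T];\cV_-)$. By (\ref{F3}) the limit is a weak solution. Since $D+k_*\ge0$, lower semicontinuity yields
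\begin{equation}\label{ineq}
e^{-2k_*t}\cE(t)+\int_0^te^{-2k_*\tau}\big[((D+k_*)U_t,U_t)+2k_*\Pi(U)+(F_0U,U_t)\big]d\tau\le\cE(0).
\end{equation}
Weak solutions are unique by (\ref{lip}). Hence (\ref{ineq}) applies to $U(t_0+\cdot)$ and, with $D$ replaced by $-D$, to $U(t_0-\cdot)$, for every $t_0$. It follows that $\cE$ is locally Lipschitz. Differentiating the two inequalities gives (\ref{en}).

If $(t_j,y_j)\to(t,y_0)$, then $S(t_j)y_j\to S(t)y_0$ weakly by (\ref{lip}). By (\ref{en}) and lower semicontinuity of the dissipation, $\limsup\cE(S(t_j)y_j)\le\cE(S(t)y_0)$. As $\Pi_1$ is weakly sequentially continuous, the convergence is strong.

Finally, (\ref{coer}) gives
\[
(\Pi'(U),(2u;w))=\|\Delta w\|^2+(N,2\be-Kw)-2(g,u)-(p,w)=\|\Delta w\|^2+2(N,\be)+O(E^{3/4}).
\]
Therefore $\Psi=\cE+\delta(U_t,(2u;w))$ satisfies
\[
\Psi'\le-(k_0-3\delta)\|U_t\|^2-2\delta E+C\delta\|U_t\|E^{1/2}+CE^{3/4}.
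\]
For small $\delta>0$ we get $\Psi'\le-\delta E+C$ and $\frac12E-C\le\Psi\le2E+C$. The last assertions follow.
\end{proof}

\section{Main results}\label{s:main}

\begin{theorem}\label{th:attr}
Under Assumption~\ref{A1} the system $(\cH,S(t))$ has a compact global attractor $\Ac$, and the following statements hold.
\begin{enumerate}
\item[{\bf(1)}] The fractal dimension of $\Ac$ in the energy space $\cH$ is finite.
\item[{\bf(2)}] $\Ac$ is bounded in $\cD(\cA)\times\cV$. More precisely, all full trajectories in $\Ac$ satisfy
\[
|u|_2+|w|_4+|u_t|_1+|w_t|_2+\|U_{tt}\|\le C,\qquad t\in\R .
\]
\item[{\bf(3)}] There is a generalized fractal exponential attractor $\Ac_{\exp}$ whose dimension is finite in $\cH_-$.
\item[{\bf(4)}] There is $\La<\infty$ such that for any two solutions the property $\cP_\La(U^1(t)-U^2(t))\to0$ as $t\to\infty$ implies $|y^1(t)-y^2(t)|_\cH\to0$.
\end{enumerate}
\end{theorem}

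Here a compact global attractor is a compact strictly invariant set which attracts each bounded set uniformly. The fractal dimension of a set is $\limsup_{r\to0}\ln\mathcal N(r)/\ln(1/r)$, where $\mathcal N(r)$ is the least number of sets of diameter at most $r$ that cover it. Statement (3) is understood as in \cite{CK,CL10}; see also \cite{EFNT}. It means that $\Ac_{\exp}$ is positively invariant, is compact in $\cH$, and attracts bounded sets at an exponential rate in the norm of $\cH$.

For conservative loads we can describe individual trajectories. The set of equilibria is not assumed to be finite.

\begin{theorem}\label{th:rate}
Let Assumption~\ref{A1} hold with $\beta=0$. For every $y_0\in\cH$ there are $U^*\in\cV$ with $\Pi'(U^*)=0$ and constants $C,\eps>0$ such that
\[
|S(t)y_0-(U^*;0)|_\cH\le C(1+t)^{-\eps},\qquad t\ge0 .
\]
If $\Pi''(U^*):\cV\to\cV'$ is injective, the right-hand side can be replaced by $Ce^{-\eps t}$.
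\end{theorem}

\section{Proofs}\label{s:proofs}

\subsection{Quasi-stability}\label{s:qs}

Both theorems depend on the following counterpart of \cite[Proposition 4.1]{CK}.

\begin{proposition}\label{pr:qs}
Let $y^i=(U^i;U^i_t)$, $i=1,2$, be weak solutions on $[0,T]$ with $|y^i(t)|_\cH\le R$. There are $C_R>0$ and $\gamma=\gamma(R)>0$, independent of $T$, such that
\begin{align}
|y^1(t)-y^2(t)|_-&\le C_Re^{C_Rt}|y^1(0)-y^2(0)|_-,\label{lip}\\
|y^1(t)-y^2(t)|^2_-&\le C_Re^{-2\gamma t}|y^1(0)-y^2(0)|^2_-+C_R\int_0^te^{-2\gamma(t-\tau)}\|U^1(\tau)-U^2(\tau)\|^2d\tau .\label{qs}
\end{align}
Estimate (\ref{lip}) remains true when the lower bound $k_0$ in {\rm(D)} is an arbitrary real number.
\end{proposition}

The proof requires four lemmas. The letters $\la,\nu,\mu$ run over $\{1,2,4,\dots\}$. For a scalar function $v$ we denote by $v_\la$ its spectral component for $A^{1/4}$ in $[\la,2\la)$, with the interval $(0,2)$ when $\la=1$. The components $\phi_\mu$ of a vector field are defined in the same way using $L^{1/2}$. Elliptic regularity and the Gagliardo--Nirenberg inequality give
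\begin{equation}\label{bern}
\|\nabla^jv_\la\|_q\le C\la^{j+1-2/q}\|v_\la\|,\qquad 2\le q\le\infty .
\end{equation}
The first lemma improves this for narrow spectral windows. What matters is that the exponent $7/24$ exceeds $1/4$.

\begin{lemma}\label{le:cluster}
Let $1\le\ell\le\ka$, and let $w$ belong to the spectral subspace of $A^{1/4}$ for $[\ka,\ka+\ell]$. Then
\[
\|\nabla^jw\|_4\le C\ka^{j+1/2}(\ell/\ka)^{7/24}\|w\|,\qquad j=0,1,2 .
\]
\end{lemma}
\begin{proof}
The function $Aw$ lies in the same subspace, and $\|w\|_{W^{4,4}(\Om)}\le C\|Aw\|_4$. By interpolation it is enough to treat $j=0$. We take $w$ real with $\|w\|=1$.

In the hinged case $A^{1/4}$ is the square root of the Dirichlet Laplacian. Smith and Sogge \cite{SS} proved that its spectral projector on $[\ka,\ka+1]$ has norm at most $C\ka^{1/4}$ from $L_2$ to $L_8$. Hence $\|w\|_8\le C\ka^{1/4}\ell^{1/2}$ and $\|w\|_4\le\|w\|_8^{2/3}\le C\ka^{1/2}(\ell/\ka)^{1/3}$, which suffices.

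Consider the clamped case. Put
\[
d=\ka^{-2/3}\ell^{-1/3},\qquad f=(A-\ka^4)w,\qquad\mbox{so that}\quad\|f\|\le C\ka^3\ell .
\]
We may assume that $\ka d=(\ka/\ell)^{1/3}$ is large, since otherwise (\ref{bern}) applies.

\emph{Step 1: a Rellich--Morawetz identity.}
For $\psi\in C^\infty(\overline\Om)$ let $Xw=\nabla\psi\cdot\nabla w+\frac12w\Delta\psi$. Then $(w,Xw)=0$. In this step subscripts denote derivatives, and repeated indices are summed. On $\Gamma$ we have $Xw=0$ and $\nabla^2w=\Delta w\,\mathbf n\otimes\mathbf n$. Thus
\[
(f,Xw)=\int_\Om w_{ij}(Xw)_{ij}-\int_\Gamma\partial_{\mathbf n}\psi\,|\Delta w|^2,
\]
where
\[
w_{ij}(Xw)_{ij}=w_{ij}X(w_{ij})+2\psi_{ik}w_{ij}w_{jk}+\tfrac12\psi_{ijk}(w_iw_k)_j+\tfrac12\Delta\psi_i\,(|\nabla w|^2)_i+\tfrac12\Delta\psi_{ij}\,w_{ij}w .
\]
The first term integrates to $\frac12\int_\Gamma\partial_{\mathbf n}\psi|\Delta w|^2$. Integrating the third and fourth terms by parts, we get
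\begin{equation}\label{mor}
\Big|2\int_\Om\psi_{ik}w_{ij}w_{jk}-\frac12\int_\Gamma\partial_{\mathbf n}\psi|\Delta w|^2-(f,Xw)\Big|\le C\int_\Om|\nabla^4\psi|\big(|\nabla w|^2+|w||\nabla^2w|\big).
\end{equation}
Let $\varrho\in C^\infty(\overline\Om)$ be positive in $\Om$ and equal to ${\rm dist}(x,\Gamma)$ near $\Gamma$. The choice $\psi=\varrho$ gives
\begin{equation}\label{rel}
\int_\Gamma|\Delta w|^2\le C\ka^4\ell .
\end{equation}

\emph{Step 2: mass in small discs.}
For $x_0\in\R^2$ take $\psi=(d^2+|x-x_0|^2)^{1/2}$. Then
\[
|\nabla\psi|\le1,\qquad |\Delta\psi|\le2/d\le2\ka,\qquad \nabla^2\psi\ge d^2\psi^{-3}I,\qquad |\nabla^4\psi|\le C\psi^{-3}.
\]
Put $m_j=\|\psi^{-3/2}\nabla^jw\|$. Integration by parts gives $m_1^2\le C(m_0m_2+d^{-2}m_0^2)$. From (\ref{mor}) and (\ref{rel}) we have $d^2m_2^2\le C(\ka^4\ell+m_1^2+m_0m_2)$. Hence
\[
m_2^2+d^{-2}m_1^2\le C(d^{-2}\ka^4\ell+d^{-4}m_0^2).
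\]
Testing $\Delta^2w-\ka^4w=f$ with $\psi^{-3}w$, we find
\[
\ka^4m_0^2\le C\big(m_2^2+d^{-2}m_1^2+d^{-4}m_0^2+d^{-3}\ka^3\ell\big)\le C(d^{-2}\ka^4\ell+d^{-4}m_0^2).
\]
Since $\ka d$ is large, $m_0^2\le C\ell d^{-2}$. Therefore, uniformly in $x_0$,
\begin{equation}\label{disc}
\int_{\Om\cap\{|x-x_0|\le2d\}}w^2\le C\ell d .
\end{equation}

\emph{Step 3: reduction to the Helmholtz equation.}
Let $v=(\Delta+\ka^2)w$. Then $\Delta v=\ka^2v+f$, so $\Delta(v^2)\ge2\ka^2v^2+2vf$. The function $\chi=1-e^{-\ka\varrho}$ vanishes on $\Gamma$ and satisfies $2\ka^2\chi-\Delta\chi\ge\ka^2/2$ for large $\ka$. Multiplying by $\chi$ and using Green's formula, we obtain
\[
\tfrac12\ka^2\|v\|^2\le\ka\int_\Gamma|\Delta w|^2+2\|v\|\|f\| .
\]
By (\ref{rel}), $\|v\|^2\le C\ka^3\ell$. As $w\in H^2_0(\Om)$, the extensions of $w$ and $v$ by zero satisfy $(\Delta+\ka^2)w=v$ in all of $\R^2$.

\emph{Step 4: summation over squares.}
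On a flat two-dimensional torus, the spectral projector of $\sqrt{-\Delta}$ on $[j,j+1]$ has norm at most $C(1+j)^{1/8}$ from $L_2$ to $L_4$ \cite{So}. Summing over $j$ by the Cauchy--Schwarz inequality gives
\[
\|h\|_{L_4}\le C\tau^{1/8}\big(\|h\|_{L_2}+\tau^{-1}\|(\Delta+\tau^2)h\|_{L_2}\big),\qquad\tau\ge1 .
\]
Tile the plane by squares $Q$ of side $d$, and let $Q^*$ be the concentric square of side $2d$. We rescale $Q$ to unit size and apply the last inequality, with $\tau=\ka d$, to a cutoff of $w$. The gradient term in the commutator is controlled by Caccioppoli's inequality. The result is
\[
\|w\|^4_{L_4(Q)}\le Cd^{-2}(\ka d)^{1/2}\big(\|w\|^4_{L_2(Q^*)}+(d/\ka)^4\|v\|^4_{L_2(Q^*)}\big).
\]
Now sum over $Q$, using (\ref{disc}) and Step 3. Since $d^4\ka^2\ell^2=\ell d$,
\[
\|w\|_4^4\le Cd^{-2}(\ka d)^{1/2}(\ell d+d^4\ka^2\ell^2)=2C\ka^2(\ell/\ka)^{7/6}.\qedhere
\]
\end{proof}

Fix a time interval $J$ with $|J|\le1$. For a scalar function $v$ on $J\times\Om$ define
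\[
[v]_\la=\inf\sum_\pm\operatorname*{ess\,sup}_J\big(\|v^\pm\|+\la^{-1}\|(\partial_t\mp iA^{1/2})v^\pm\|\big).
\]
The infimum is over all splittings $v_\la=v^++v^-$ into Lipschitz functions with values in the complexified spectral subspace of index $\la$. A function of $A$ multiplies $[v]_\la$ by at most its supremum on the corresponding part of the spectrum. The choice $v^\pm=\frac12(v_\la\mp iA^{-1/2}\partial_tv_\la)$, for which $\partial_tv_\la=iA^{1/2}(v^+-v^-)$, shows that
\begin{equation}\label{half}
[v]_\la+\la^{-2}[v_t]_\la\le C\operatorname*{ess\,sup}_J\big(\|v_\la\|+\la^{-2}\|\partial_tv_\la\|+\la^{-3}\|(\partial_t^2+A)v_\la\|\big).
\end{equation}

\begin{lemma}\label{le:st}
Let $j\in\{1,2\}$ and $\omega\ge\la$, and let $I\subset J$ be an interval with $|I|\le1/\omega$. Then
\begin{equation}\label{sq}
\|\nabla^jv_\la\|_{L_4(\Om;L_2(I))}\le C\omega^{-1/2}\la^{j+1/2}(\omega/\la^2)^{7/24}[v]_\la .
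\end{equation}
Moreover,
\begin{equation}\label{str}
\|\nabla^jv_\la\|_{L_4(J\times\Om)}\le C\la^{j+11/24}[v]_\la,\qquad
\|\nabla v_\la\|_{L_4(J;L_\infty(\Om))}\le C\la^{47/24}[v]_\la .
\end{equation}
\end{lemma}
\begin{proof}
On an interval of length at most $1/\la$, Duhamel's formula and Minkowski's inequality reduce these bounds to free waves $v_\la=e^{\pm itA^{1/2}}h$, with $\|h\|$ in place of $[v]_\la$. We may take $I=[0,1/\omega]$. For $\omega\ge\la^2$, (\ref{sq}) follows from (\ref{bern}).

For $\omega<\la^2$ write $h=\sum h_m$, where $h_m$ corresponds to the spectrum of $A^{1/2}$ in $[m\omega,(m+1)\omega)$. Lemma~\ref{le:cluster} applies to $e^{\pm itA^{1/2}}h_m$ with $\ell=\omega/\la$ and $\ka\in[\la,2\la)$. Take a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]$ and with compactly supported Fourier transform. For fixed $x$, the time Fourier supports of the functions $\chi(\omega t)\nabla^je^{\pm itA^{1/2}}h_m(x)$ have bounded overlap. By Plancherel's theorem and Minkowski's inequality,
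\[
\|\nabla^jv_\la\|^2_{L_4(\Om;L_2(I))}\le C\sum_m\int_\R|\chi(\omega t)|^2\|\nabla^je^{\pm itA^{1/2}}h_m\|_4^2\,dt .
\]
This gives (\ref{sq}).

If $|I|=1/\la$, every function $f$ of time satisfies
$\|f\|_{L_4(I)}\le C\la^{1/2}(\|f\|_{L_2(I)}+\la^{-2}\|f'\|_{L_2(I)})$.
Together with (\ref{sq}) for $\omega=\la$, this bounds the $L_4(I\times\Om)$ norm of $\nabla^je^{\pm itA^{1/2}}h$ by $C\la^{j+5/24}\|h\|$. Summing fourth powers over $\la$ intervals gives the first bound in (\ref{str}). The second follows from $\|f\|^2_\infty\le C\|f\|_4\|f\|_{W^{1,4}(\Om)}$.
\end{proof}

For a bounded function $\phi:J\to V_0$ with Lipschitz components $\phi_\mu$ we put
\[
\{\phi\}_r=\sup_\mu\ \mu^r\operatorname*{ess\,sup}_J\big(\|\phi_\mu\|+\mu^{-1}\|\partial_t\phi_\mu\|\big).
\]

\begin{lemma}\label{le:tri}
For $0\le r\le1/2$ and $\nu\le\la$,
\[
\Big|\int_Jb(\phi,v_\nu,w_\la)\,dt\Big|\le C\la^{\frac{29}{36}-\frac{5r}3}\,\nu^2\la\,\{\phi\}_r[v]_\nu[w]_\la .
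\]
\end{lemma}
\begin{proof}
We normalize $\{\phi\}_r=[v]_\nu=[w]_\la=1$ and extend $b$ complex-linearly. By (\ref{bern}), the $H^j$ norm of $\dv\cC(\nabla v_\nu\odot\nabla w_\la)$ is at most $C\nu^2\la^{2+j}\|v_\nu\|\|w_\la\|$ for $j=0,1$, and hence for $j=1/3$. Since $V_{1/3}=H^{1/3}(\Om)^2$, the two forms of (\ref{b}) give the fixed-time bound
\begin{equation}\label{pt}
|b(\phi_\mu,v_\nu,w_\la)|\le C\min\{\mu,\la(\la/\mu)^{1/3}\}\,\nu^2\la\,\|\phi_\mu\|\|v_\nu\|\|w_\la\| .
\end{equation}
We claim that for $\mu\le\la^2$ and $\omega=\max(\mu,\la)$, integration in time improves it to
\begin{equation}\label{gain}
\Big|\int_Jb(\phi_\mu,v_\nu,w_\la)\,dt\Big|\le C\mu^{-r}\min(\mu,\la)\,\nu^2\la\,(\omega/\la^2)^{7/12}.
\end{equation}

Divide $J$ into $\omega$ equal intervals $I$. For $t_I\in I$ and $j=0,1$,
\[
\big\|\sup_I|\nabla^j\phi_\mu|\,\big\|\le\|\nabla^j\phi_\mu(t_I)\|+\int_I\|\nabla^j\partial_t\phi_\mu\|\,dt\le C\mu^{j-r}.
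\]
Use the first form of (\ref{b}) if $\mu\le\la$ and the second one otherwise. Apply H\"older's inequality on $I\times\Om$, estimate both plate factors by (\ref{sq}), and sum over $I$. Because
\[
(\nu\la)^{3/2}(\omega/\nu^2)^{7/24}(\omega/\la^2)^{7/24}=\nu^2\la\,(\omega/\la^2)^{7/12}(\la/\nu)^{13/12},
\]
we obtain (\ref{gain}) with the extra factor $(\la/\nu)^{13/12}$.

To remove this factor, we split the functions as in the definition of $[\cdot]_\la$. So we may assume, with independent signs, that
\[
\partial_tv_\nu=\pm iA^{1/2}v_\nu+h_1,\qquad \partial_tw_\la=\pm iA^{1/2}w_\la+h_2,\qquad\|h_1\|\le C\nu,\quad\|h_2\|\le C\la .
\]
Substitute $w_\la=\mp iA^{-1/2}(\partial_tw_\la-h_2)$ and integrate by parts in time. The boundary terms and the terms containing $h_1$, $h_2$ or $\partial_t\phi_\mu$ are estimated by (\ref{pt}). They carry the factors $\la^{-2}$, $\nu\la^{-2}$, $\la^{-1}$ and $\mu\la^{-2}$, respectively. Each factor is at most $\omega/\la^2\le(\omega/\la^2)^{7/12}$. What remains is $\pm\int_Jb(\phi_\mu,A^{1/2}v_\nu,A^{-1/2}w_\la)\,dt$. The bound of the preceding paragraph applies to it with an additional factor $(\nu/\la)^2$. This proves (\ref{gain}).

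We use (\ref{gain}) for $\mu\le\la^{5/3}$ and (\ref{pt}) for larger $\mu$. The lemma follows from
\[
\sum_{\mu\le\la}\mu^{1-r}\la^{-\frac7{12}}+\sum_{\la<\mu\le\la^{5/3}}\mu^{\frac7{12}-r}\la^{-\frac16}+\sum_{\mu>\la^{5/3}}\mu^{-\frac13-r}\la^{\frac43}\le C\la^{\frac{29}{36}-\frac{5r}3}.\qedhere
\]
\end{proof}

We return to the two solutions of Proposition~\ref{pr:qs}. In the rest of this subsection constants may depend on $R$. Put
\[
E_Z=\tfrac12|(Z;Z_t)|_-^2,\qquad n=|z|_a+|z_t|_{a-1}+|\zeta|_1+|\zeta_t|_{-1},\qquad n_J=\sup_Jn .
\]
The norm $n$ is compact with respect to $|\cdot|_-$, since $a<1/2$ and $s>0$.

\begin{lemma}\label{le:main}
Let $J=[t_1,t_2]\subset[0,T]$ with $|J|\le1$. For any real lower bound $k_0$ of $k_1$ and $k_2$,
\begin{gather}
E_Z(t_2)+k_0\int_J(Z_t,MZ_t)\,dt\le E_Z(t_1)+Cn_J^2,\label{m1}\\
\tfrac d{dt}(Z_t,MZ)+(\cA Z,MZ)\le(Z_t,MZ_t)+Cn^2 .\label{m2}
\end{gather}
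\end{lemma}
\begin{proof}
\emph{Step 1: bounds at fixed time.}
We have $Z_{tt}+\cA Z=G=(G^1;G^2)$, where
\[
-G=\bar DZ_t+\big[(D(U^1)-D(U^2))\bar U_t+F_0Z\big]+F(U^1)-F(U^2).
\]
The entries $\bar k_i$ of $\bar D$ are bounded in $H^2(\Om)$. The bracket has $L_{3/2}$ norm at most $C(\|\zeta\|_6+\|\nabla\zeta\|)\le Cn$. Together with (\ref{F1}), (\ref{F2}) and (\ref{bern}) this gives
\begin{equation}\label{G}
\|G^1_\mu\|\le C\mu^{4/3}n,\qquad\|G^2_\la\|\le C\la^2n .
\end{equation}
The components of $MZ$ are bounded by $C\mu^{-1-a}n$ and $C\la^{-3+2s}n$. Hence $|(G,MZ)|\le Cn^2$, and (\ref{m2}) follows.

By Lemma~\ref{le:F}, $w^i_{tt}+Aw^i$ is bounded in $W_{-1-s}$ and $u^i_{tt}$ is bounded in $V_{-1}$. So (\ref{half}) and (\ref{G}) yield
\begin{equation}\label{X}
\begin{gathered}
{}[w^i]_\la\le C\la^{-2+s},\qquad[\zeta]_\la\le C\la^{-1}n_J,\qquad[\zeta_t]_\la\le C\la n_J,\\
\{u^i_t\}_0\le C,\qquad\{z\}_a+\{L^{-1/2}z_t\}_a\le Cn_J .
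\end{gathered}
\end{equation}
In particular, $\|\nabla w^i\|_{L_4(J;L_\infty)}\le C$ by (\ref{str}).

The function $G$ is bounded in $V_{-1}\times W_{-3/2}$, and $MZ_t$ is bounded in $V_1\times W_{3/2}$. Spectral truncation therefore justifies the identity
\[
E_Z(t_2)-E_Z(t_1)=\int_J(G,MZ_t)\,dt .
\]
The norm of $MZ_t$ in $V_{1/3}\times W_{2/3}$ is at most $Cn$. Hence the bracket in $G$ and the term $l$ in (\ref{diff}) contribute $O(n_J^2)$. It remains to treat the two terms $b$, the term $B$, and $\bar DZ_t$.

\emph{Step 2: the coupling terms.}
These are $b(L^{-1/2}z_t,\bar w,\zeta)$ and $b(z,\bar w,A^{-\alpha}\zeta_t)$. In both of them the third argument satisfies $[\cdot]_\la\le C\la^{-1+2s}n_J$. We decompose the last two arguments, in which $b$ is symmetric, and apply Lemma~\ref{le:tri} with $r=a$. Then $\frac{29}{36}-\frac{5a}3=-\frac1{90}$. Both integrals over $J$ are thus bounded by
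\[
Cn_J^2\sum_{\nu\le\la}\la^{-1/90}\big(\nu^s\la^{2s}+\nu^{1+2s}\la^{-1+s}\big)\le Cn_J^2\sum_{\nu\le\la}\la^{1/100-1/90}\le Cn_J^2 .
\]

\emph{Step 3: the time derivative of $B$.}
The matrix $\mathbf B$ is the sum of $\cC(\be_0(\bar u)+K\bar w)$ and a quadratic expression in $\nabla w^1,\nabla w^2$ with constant coefficients. For fixed smooth $v,\vf$ the function $t\mapsto B(v,\vf)$ is therefore Lipschitz. Its derivative $B'(v,\vf)$ consists of $b(\bar u_t,v,\vf)$, of $(\bar w_t\,\cC K\nabla v,\nabla\vf)$, and of terms of the form $(w^i_t,\partial(\partial w^j\,\partial v\,\partial\vf))$, where each $\partial$ is a spatial derivative. All terms but the first are bounded by
\[
C\Big(1+\sum_j\|\nabla w^j\|_\infty\Big)\Big(\|\nabla v\|_\infty\big(\|\nabla\vf\|_\infty+\|\nabla^2\vf\|\big)+\|\nabla^2v\|_4\|\nabla\vf\|_4\Big).
\]
Now let $v,\vf$ depend on time and let $\nu\le\la$. We apply (\ref{str}) to $v_\nu$ and (\ref{bern}) to $\vf_\la$. To the first term we apply Lemma~\ref{le:tri} with $r=0$, noting that $\nu^2\la^{65/36}\le\nu^{47/24}\la^2$. This gives
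\begin{equation}\label{B'}
\Big|\int_JB'(v_\nu,\vf_\la)\,dt\Big|\le C\nu^{47/24}\la^2[v]_\nu[\vf]_\la .
\end{equation}

\emph{Step 4: the term $B(\zeta,A^{-\alpha}\zeta_t)$.}
The form $B$ is bounded on $W_{3/2}\times W_{3/2}$. So we may replace $\zeta$ and $G^2$ by finite sums of their components, as long as the bounds are uniform. We use
\begin{equation}\label{res}
A^{-\alpha}=c_\alpha\int_0^\infty\sigma^{-\alpha}\cR\,d\sigma,\qquad\cR=(A+\sigma)^{-1},\qquad c_\alpha>0 .
\end{equation}
Let $\eta=\cR\zeta$. Since $\eta_{tt}+A\eta=\cR G^2$, we have $\zeta=\sigma\eta-\eta_{tt}+\cR G^2$. The symmetry of $B$ then gives
\begin{equation}\label{comm}
B(\zeta,\eta_t)=\frac12\frac d{dt}\big[\sigma B(\eta,\eta)-B(\eta_t,\eta_t)\big]-\frac12\big[\sigma B'(\eta,\eta)-B'(\eta_t,\eta_t)\big]+B(\cR G^2,\eta_t).
\end{equation}
Put $\rho=(1+\sigma)^{1/4}$. On the component of index $\la$ the norm of $\cR$ is at most $C(\la^4+\rho^4)^{-1}$, and
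\[
\sum_\la\frac{\la^m}{\la^4+\rho^4}\le C\rho^{m-4},\qquad0<m<4 .
\]
From (\ref{bern}), (\ref{str}), (\ref{G}) and (\ref{X}) we obtain, on $J$,
\begin{gather*}
\|\nabla\eta\|_4\le C\rho^{-7/2}n_J,\qquad\|\nabla\eta_t\|_4\le C\rho^{-3/2}n_J,\\
\|\nabla\cR G^2\|_4\le C\rho^{-1/2}n_J,\qquad\|\nabla\eta_t\|_{L_4(J\times\Om)}\le C\rho^{-37/24}n_J .
\end{gather*}
Since $\|\mathbf B\|\le C$, the integrals over $J$ of the first and last terms in (\ref{comm}) are $O(\rho^{-3}n_J^2)$ and $O(\rho^{-49/24}n_J^2)$. By (\ref{B'}), the integral of the middle term is at most
\[
Cn_J^2\big(\rho^4\cdot\rho^{23/24-4}\cdot\rho^{-3}+\rho^{71/24-4}\cdot\rho^{-1}\big)=2C\rho^{-49/24}n_J^2 .
\]
As $\alpha+\frac{49}{96}>1$, we can integrate in $\sigma$ and conclude that $|\int_JB(\zeta,A^{-\alpha}\zeta_t)\,dt|\le Cn_J^2$.

\emph{Step 5: the damping.}
With the same $\eta$ we have
\[
(\bar k_2\zeta_t,\cR\zeta_t)=(\Delta\eta_t,\Delta(\bar k_2\eta_t))+\sigma(\bar k_2\eta_t,\eta_t)\ge k_0(\zeta_t,\cR\zeta_t)-C|\eta_t|_2|\eta_t|_{3/2},
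\]
and $|\eta_t|_2|\eta_t|_{3/2}\le C(1+\sigma)^{-5/8}n^2$. Similarly, for $\xi=(L+\sigma)^{-1}z_t$,
\[
(\bar k_1z_t,\xi)\ge k_0(z_t,\xi)-C|\xi|_1|\xi|_{1/2},\qquad|\xi|_1|\xi|_{1/2}\le C(1+\sigma)^{-a-1/4}n^2 .
\]
By (\ref{res}) and the same formula for $L^{-1/2}$,
\[
(\bar DZ_t,MZ_t)\ge k_0(Z_t,MZ_t)-Cn^2 .
\]
Collecting the five steps gives (\ref{m1}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:qs}]
Let $H_*=V_{-2}\times W_{-4}$. By (\ref{G}), $|Z_t|_{H_*}+|Z_{tt}|_{H_*}\le CE_Z^{1/2}$. Interpolation gives $n\le\delta E_Z^{1/2}+C_\delta(|Z|_{H_*}+|Z_t|_{H_*})$ for every $\delta>0$. Hence
\[
n_J\le(\delta+C_\delta|J|)\sup_JE_Z^{1/2}+C_\delta E_Z(t_1)^{1/2}.
\]
Take $\delta$ small and then $|J|$ small. Then (\ref{m1}) gives $\sup_JE_Z\le CE_Z(t_1)$, and iteration proves (\ref{lip}).

Now let $k_0>0$. Put $\Psi=E_Z+c_0(Z_t,MZ)$, with $0<c_0\le k_0/2$ so small that $\frac12E_Z\le\Psi\le2E_Z$. Let $J=[j,j+1]\subset[0,T]$. By Lemma~\ref{le:main},
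\[
\Psi(t_2)+c_0\int_{t_1}^{t_2}\Psi\,dt\le\Psi(t_1)+Cn_J^2\qquad\mbox{whenever }[t_1,t_2]\subset J .
\]
In particular $\Psi(j+1)-Cn_J^2\le\Psi(t)\le\Psi(j)+Cn_J^2$ on $J$. Consequently
\[
(1+c_0)\Psi(j+1)\le\Psi(j)+Cn_J^2 .
\]
The functions $Z$ with $(Z;Z_t)$ bounded in $L_\infty(J;\cH_-)$ and $Z_{tt}$ bounded in $L_\infty(J;H_*)$ form a precompact set for the norm $n_J$ \cite[Corollary 4]{Si}. By Ehrling's lemma,
\[
n_J^2\le\delta\sup_J\Psi+C_\delta\int_J\|Z\|^2dt .
\]
For small $\delta$ we get $\Psi(j+1)\le\theta\Psi(j)+C\int_J\|Z\|^2dt$ with $\theta<1$. We iterate this and use (\ref{lip}) between integer times. The result is (\ref{qs}).
\end{proof}

\subsection{Return to the energy norm}

Estimate (\ref{qs}) does not by itself prevent energy from escaping to high frequencies. The next lemma rules this out.

\begin{lemma}\label{le:tail}
There are $C,\eps>0$ such that for all $t\ge0$, $\La\ge1$ and $y_1,y_2\in S(t)\cB$,
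\begin{gather}
|\cQ_\La y_1|_\cH\le C\big(\La^{-\eps}+e^{-\eps t}\big),\label{tail}\\
|y_1-y_2|_\cH\le C\big(|y_1-y_2|_-^{\eps}+e^{-\eps t}\big).\label{hold}
\end{gather}
\end{lemma}
\begin{proof}
Let $y=(U;U_t)$ be a trajectory in $\cB$, and put $h=e^{-\gamma t}$. We apply (\ref{qs}) to $y$ and its shift by $\tau\in[0,h]$. Since $\|U(\cdot+\tau)-U\|\le Ch$, we get $|y(t+\tau)-y(t)|_-\le Ch$. In the identity
\[
U_t(t)=\frac{U(t+h)-U(t)}h-\frac1h\int_0^h\big(U_t(t+\tau)-U_t(t)\big)d\tau
\]
the first term is therefore bounded in $\cV_-$, and the second is $O(h)$ in $V_{-1/2}\times W_{-1+s}$. Thus
\begin{equation}\label{low}
|\cP_\La U_t(t)|_{\cV_-}\le C(1+\La^{1/2}e^{-\gamma t})\le2C\qquad\mbox{for }t\ge t_\La:=(2\gamma)^{-1}\ln\La .
\end{equation}

Let $Y=\cQ_\La U$, so that $\|Y\|\le C\La^{-1/2}$. We test (\ref{abs}) with $\cP_\La U_t$ and subtract the result from (\ref{en}):
\begin{multline*}
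\frac d{dt}\Big[\frac12|\cQ_\La y|_\cH^2+\Pi_1(U)-\Pi_1(\cP_\La U)\Big]+(DY_t,Y_t)\\
=\big(F(U)-F(\cP_\La U),\cP_\La U_t\big)-\big(\cQ_\La(D\cP_\La U_t+F_0U),Y_t\big).
\end{multline*}
For $t\ge t_\La$ the right-hand side is $O(\La^{-\eps})$. For the first term this follows from (\ref{F3}) and (\ref{low}). For the second it holds because $D\cP_\La U_t+F_0U$ is bounded in $H^{1/3}(\Om)^3=V_{1/3}\times W_{1/3}$. Testing (\ref{abs}) with $Y$ gives
\[
\tfrac d{dt}(Y_t,Y)=\|Y_t\|^2-|Y|^2_\cV+O(\La^{-\eps}).
\]
Let $\Xi$ be the expression in square brackets plus $\frac{k_0}2(Y_t,Y)$. Then
\[
\Xi=\tfrac12|\cQ_\La y|^2_\cH+O(\La^{-\eps}),\qquad \Xi'+k_0\Xi\le C\La^{-\eps}\quad\mbox{for }t\ge t_\La .
\]
Hence $|\cQ_\La y(t)|_\cH\le C\La^{-\eps}$ for $t\ge2t_\La$, that is, for $\La\le e^{\gamma t}$. The left-hand side is nonincreasing in $\La$, so (\ref{tail}) follows. Finally, $|\cP_\La y|_\cH\le C\La^{1/4}|y|_-$, and the choice $\La=1+|y_1-y_2|_-^{-1}$ gives (\ref{hold}).
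\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:attr}}

By (\ref{tail}), a sequence $S(t_j)y_j$ with $y_j\in\cB$ and $t_j\to\infty$ is precompact in $\cH$. A continuous, dissipative and asymptotically compact system has a compact global attractor \cite{Te}. By invariance, $\Ac\subset S(t)\cB$ for all $t\ge0$.

\medskip\noindent{\bf Statement (1).}
We adapt the covering argument of \cite[Section 7.9]{CL10}. Let $\cB$ lie in the ball of radius $R$, and fix $T$ with $C_Re^{-2\gamma T}\le1/8$ in (\ref{qs}). Suppose $X\subset\cB$ has diameter at most $r$ in $\cH_-$, and fix one solution $U^0$ starting in $X$. By (\ref{lip}) and \cite[Corollary 4]{Si}, the functions $(U-U^0)/r$, with $U$ starting in $X$, lie in a compact subset of $L_2(0,T;H)$ which depends on neither $X$ nor $r$. So $X$ splits into a fixed number $m$ of parts, on each of which $C_R\int_0^T\|U^1-U^2\|^2dt\le r^2/8$. By (\ref{qs}), $S(T)$ maps each part to a set of diameter at most $r/2$.

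By induction, $S(jT)\cB$ is a union of at most $m^j$ sets of diameter at most $C2^{-j}$ in $\cH_-$. By (\ref{hold}), their diameters in $\cH$ are at most $Cq^j$ for some $q<1$. The dimension of $\Ac$ is therefore at most $\ln m/\ln(1/q)$.

\medskip\noindent{\bf Statement (2).}
Let $y=(U;U_t)$ be a full trajectory in $\Ac$, and take $U^1=U(\cdot+h)$, $U^2=U$ with $h>0$. Then $\|Z\|\le Ch$. Sending the initial time in (\ref{qs}) to $-\infty$, we get $|(Z;Z_t)|_-\le Ch$. Hence $(U_t;U_{tt})$ is bounded in $\cH_-$. The first equation in (\ref{sys}) now bounds $u$ in $V_{3/2}$, and so $N$ in $L_4$. The second then bounds $w$ in $W_3$.

All terms of the equation for $Z$ are now bounded in $\cV_-'$, so we may test it with $Z_t\in L_\infty(\R;\cV_-)$. The function $U$ is continuous in $\cV$ and Lipschitz in $\cV_-$. The first assertion of Lemma~\ref{le:F} thus justifies the product rule
\[
\cF(Z,Z_t)=\tfrac12\tfrac d{dt}\cF(Z,Z)-\tfrac12\cF'(Z,Z),
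\]
where $\cF'$ is obtained by differentiating the coefficients in (\ref{diff}). We have $\|u_t\|_4+\|\nabla w_t\|_{2/(1-s)}\le C$. Using the second form of (\ref{b}) for $b(\bar u_t,\zeta,\zeta)$, and H\"older's inequality, we get
\[
|\cF(Z,Z)|+|\cF'(Z,Z)|\le C|Z|_\cV\|\nabla\zeta\|_{2/s}.
\]
Also $\|(D(U^1)-D(U^2))\bar U_t+F_0Z\|\le C\|\nabla\zeta\|_{2/s}$, and $\|\nabla\zeta\|_{2/s}\le\delta|Z|_\cV+C_\delta\|Z\|$ for any $\delta>0$. Put
\[
E_1=\tfrac12|(Z;Z_t)|^2_\cH,\qquad\Xi=E_1+\tfrac12\cF(Z,Z)+\tfrac{k_0}2(Z_t,Z).
\]
The multiplier $Z_t+\frac{k_0}2Z$ gives
\[
|\Xi-E_1|\le\tfrac12E_1+Ch^2,\qquad\Xi'\le-\tfrac{k_0}2E_1+Ch^2 .
\]
Since $\Xi$ is bounded on $\R$, it follows that $E_1\le Ch^2$. Hence $(U_t;U_{tt})$ is bounded in $\cH$. As $\nabla w$ is bounded in $L_\infty$, the first equation bounds $u$ in $V_2$. Then $N$ is bounded in $H^1$, and the second equation bounds $w$ in $W_4$. All constants are uniform on $\Ac$.

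\medskip\noindent{\bf Statement (3).}
Let $\Sigma_j$ contain one point from each of the sets into which $S(jT)\cB$ was divided above. Put
\[
\Ac_{\exp}=\Ac\cup\bigcup_{j\ge1}\bigcup_{t\ge0}S(t)\Sigma_j .
\]
This set is positively invariant. For each $j$ it consists of a subset of $S(jT)\cB$ and at most $jm^j$ continuous arcs of duration $jT$. The sets $S(jT)\cB$ converge to $\Ac$, so $\Ac_{\exp}$ is compact in $\cH$. For $t\ge jT$ the set $S(t)\cB$ lies within distance $Cq^j$ of $\Sigma_j$ in $\cH$, which is exponential attraction.

Trajectories in $\cB$ are uniformly bounded in $\cH$ and uniformly Lipschitz in $H\times\cV'$. They are therefore uniformly $\frac13$-H\"older in $\cH_-$. Thus $\Ac_{\exp}$ is covered by $Cj^2(8m)^j$ sets of diameter at most $C2^{-j}$ in $\cH_-$, and its dimension there is finite.

\medskip\noindent{\bf Statement (4).}
We may assume that both trajectories lie in $\cB$. We have
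\[
\|Z\|^2\le\|\cP_\La Z\|^2+C\La^{-1/2}|y^1-y^2|_-^2 .
\]
By (\ref{qs}), the number $\theta=\limsup_{t\to\infty}|y^1(t)-y^2(t)|^2_-$ satisfies $\theta\le C\La^{-1/2}\theta$. So $\theta=0$ for large $\La$, and (\ref{hold}) gives convergence in $\cH$. \qed

\subsection{Proof of Theorem~\ref{th:rate}}

We follow the \L ojasiewicz approach of Haraux and Jendoubi \cite{HJ}. The usual perturbation of the energy needs more regularity of $N$ than we have. We build the perturbation from a finite-dimensional reduction instead.

For $\beta=0$ the energy is a strict Lyapunov function, and the orbit of $y_0$ is precompact. By the invariance principle, $\|U_t\|\to0$ and the $\omega$-limit set contains an equilibrium $(U^*;0)$. Moreover $\cE(y(t))\to\Pi(U^*)$.

By Lemma~\ref{le:F}, $F'(U)$ is bounded from $\cV$ to $\cV_-'$, uniformly for $U$ near $U^*$. So we can fix $\La$ such that $(\Pi''(U)Y,Y)\ge\frac12|Y|_\cV^2$ for such $U$ and all $Y\in\cQ_\La\cV$. The analytic implicit function theorem gives an analytic map $\chi$ from a neighborhood of $\xi^*=\cP_\La U^*$ in $\cP_\La H$ into $\cV$, with
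\[
\cP_\La\chi(\xi)=\xi,\qquad\cQ_\La\Pi'(\chi(\xi))=0,\qquad\chi(\xi^*)=U^* .
\]
The function $\pi(\xi)=\Pi(\chi(\xi))-\Pi(U^*)$ is analytic, and $\nabla\pi(\xi)=\Pi'(\chi(\xi))$. By the \L ojasiewicz inequality \cite{Lo}, there is $\vartheta\in(0,1/2]$ such that $|\pi|^{1-\vartheta}\le C\|\nabla\pi\|$ near $\xi^*$. If $\Pi''(U^*)$ is injective, then so is $\nabla^2\pi(\xi^*)=\Pi''(U^*)\chi'(\xi^*)$, and we can take $\vartheta=1/2$.

Let $\mathcal O$ be a small ball of $\cV$ centered at $U^*$. For $U\in\mathcal O$ put $\xi=\cP_\La U$ and $Y=U-\chi(\xi)\in\cQ_\La\cV$. Taylor's formula gives
\[
(\Pi'(U),Y)\ge\tfrac12|Y|^2_\cV,\qquad\|\cP_\La\Pi'(U)-\nabla\pi(\xi)\|\le C|Y|_\cV,\qquad|\Pi(U)-\Pi(U^*)-\pi(\xi)|\le C|Y|_\cV^2 .
\]
For small $\delta>0$ the function $\Theta=Y+\delta\nabla\pi(\xi)$ therefore satisfies
\[
(\Pi'(U),\Theta)\ge c\big(|Y|_\cV^2+\|\nabla\pi(\xi)\|^2\big),\qquad\|\Theta_t\|\le C\|U_t\| .
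\]
Set
\[
\Psi=\cE-\Pi(U^*)+\delta_1(U_t,\Theta),\qquad d=\|U_t\|+|Y|_\cV+\|\nabla\pi(\xi)\| .
\]
If $\delta_1>0$ is small, then $\Psi'\le-cd^2$ and $|\Psi|^{1-\vartheta}\le Cd$ as long as $U\in\mathcal O$. Hence $-(|\Psi|^{\vartheta-1}\Psi)'\ge cd$ where $\Psi\ne0$, and $d=0$ almost everywhere on the set where $\Psi=0$. If $U$ stays in $\mathcal O$ on $[t_1,t_2]$, it follows that
\[
\int_{t_1}^{t_2}\|U_t\|\,dt\le C\big(|\Psi(t_1)|^\vartheta+|\Psi(t_2)|^\vartheta\big).
\]
The right-hand side tends to zero as $t_1\to\infty$, uniformly in $t_2$.

On the compact closure of $\{U(t):t\ge0\}$ the topologies of $H$ and $\cV$ coincide. Choosing $t_1$ large, with $U(t_1)$ close to $U^*$, we conclude that $U$ never leaves $\mathcal O$ after $t_1$ and that $U(t)\to U^*$. Then $\Psi$ decreases to zero, $\Psi'\le-c\Psi^{2-2\vartheta}$, and $\|U(t)-U^*\|\le C\Psi(t)^\vartheta$. So $\|U(t)-U^*\|$ decays like a power of $t$, and exponentially if $\vartheta=1/2$. Estimate (\ref{qs}) with $U^2=U^*$ transfers this type of decay to $\cH_-$, and (\ref{hold}) transfers it to $\cH$. \qed

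\section{Applications}\label{s:appl}

\subsection{Isotropic shells under static loads}

The classical Marguerre--Vlasov shell corresponds to a diagonal matrix $K$ and to
\[
\cC\xi=c\,[\mu_0\,({\rm tr}\,\xi)\,I+(1-\mu_0)\xi],
\]
where $c>0$ and $0<\mu_0<1/2$ is Poisson's ratio. The case $K=0$ is the full von Karman plate. With $\beta=0$ both theorems apply for all loads, including in-plane loads large enough to cause buckling.

For generic loads the convergence in Theorem~\ref{th:rate} is exponential. To see this, consider the polynomial map $U\mapsto\Pi'(U)+(g;p)$ from $\cD(\cA)$ to $H$, which does not depend on the loads. Its derivative is a compact perturbation of the triangular isomorphism
\[
(z;\zeta)\mapsto\big(Lz;\,A\zeta-\dv(\cC\be_0(z)\nabla w)\big),
\]
so it is Fredholm of index zero. By the Sard--Smale theorem, the regular values $(g;p)$ form a residual subset of $H$. All equilibria lie in $\cD(\cA)$ by Theorem~\ref{th:attr}(2). For a regular value, $\Pi''(U^*)$ maps $\cD(\cA)$ onto $H$ at each equilibrium, and by symmetry it is injective on $\cV$.

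\subsection{A panel in a supersonic flow}

In linear piston theory, a gas moving with speed $V$ along the $x_1$-axis exerts the pressure $-c(w_t+Vw_{x_1})$ on the panel, where $c>0$; see \cite{CDLW}. This is system (\ref{sys}) with $k_2=c$ and $\beta=(cV,0)$. Theorem~\ref{th:attr} applies for every $V$ and any positive in-plane friction, with no mechanical damping of the deflection. The motion need not settle to an equilibrium in this case, but its limit regimes are strong solutions and lie in a compact set of finite fractal dimension.

\end{document}
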